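\documentclass[11pt,a4paper]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\E}{\mathbb E}
\newcommand{\cC}{\mathcal C}\newcommand{\cL}{\mathcal L}\newcommand{\cZ}{\mathcal Z}
\newcommand{\cE}{\mathcal E}\newcommand{\cT}{\mathcal T}
\newcommand{\sa}{\mathsf a}\newcommand{\sbb}{\mathsf b}\newcommand{\sff}{\mathsf f}
\DeclareMathOperator{\Tr}{Tr}\DeclareMathOperator{\Var}{Var}
\allowdisplaybreaks
\title{Large $N$ asymptotics of the Lukyanov integral}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}\maketitle

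\begin{abstract}
We determine the large-$N$ asymptotics of the Lukyanov integral itself,
including its constant factor, for every coupling and with a power-saving
error. The formula holds for all complex $\alpha$ and for every correction $H$
whose derivative is bounded and holomorphic in some strip. It contains Wang's
theorem on the ratio of two such integrals and removes the hypothesis on the
central amplitude made there. For real $\alpha$ we also prove that the
renormalized ratio converges for every bounded measurable $H$ of bounded
variation near infinity. The proof uses loop equations to bound the solution of
a vector Riemann--Hilbert problem in advance, so that no endpoint parametrix is
needed.
\end{abstract}

\section{Introduction}

\subsection{Physical origin and the normalization problem}
Applying separation of variables to the sinh-Gordon model on a circle,
Lukyanov \cite{Luk} was led to the integral
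\begin{equation}\label{eq:Z}
 Z_N[U]=\int_{\R^N}\prod_{i<j}\sinh A(\lambda_i-\lambda_j)\,
 \sinh B(\lambda_i-\lambda_j)\prod_{j=1}^N
 e^{-r\cosh\lambda_j+U(\lambda_j)}\,d^N\lambda .
\end{equation}
Here $A=1+b^2$, $B=1+b^{-2}$, and $U(x)=\alpha Qx+H(x)$ with $Q=b+b^{-1}$.
For this $U$ we write $Z_N(\alpha;H)$. The physical $H$ is given by the
thermodynamic Bethe ansatz (TBA). Lukyanov conjectured that
$(N/r)^{-\alpha^2/2}Z_N(\alpha;H)/Z_N(0;H)$ tends, along odd $N$, to a multiple
of the one-point function of $e^{\alpha\varphi/2}$. The denominator represents
the squared norm of the ground state. The underlying mathematical problem, which
motivates the book \cite{BGK}, is to expand $\log Z_N$ up to $o(1)$. We solve
it here.

\subsection{Previous mathematical results}
Borot, Guionnet and Kozlowski \cite{BGK} reach $o(1)$ for a rescaled model with
an $N$-independent potential, and leave the unscaled integral for future work.
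Dworaczek Guera and Kozlowski \cite{DK} construct the equilibrium measure of
\eqref{eq:Z}. In the variable $e^{2B\lambda}$, the integrand is a
Muttalib--Borodin ensemble. Its vector Riemann--Hilbert (RH) problem and the
associated conformal map are due to Claeys and Romano \cite{CR}, following
Claeys and Wang \cite{CW}. Charlier \cite{Cha} uses them to expand determinants
on a fixed interval with hard edges.

The closest work is that of Wang \cite{Wang}. He proves that
$\log[Z_N(\alpha;H)/Z_N(0;H)]-\frac12\alpha^2\log N$ converges along each parity,
and he expresses the limit by a Fredholm determinant. The determinant comes from
the central part of the lens, where the jumps do not decay; a related effect
occurs for Freud weights \cite{KM}. In his theorem $\alpha$ is real, and $H$ is
real, even, holomorphic in a prescribed strip and exponentially decreasing. In
addition, an amplitude built from $H$ must extend to a contractive function on a
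strip of height $\pi/2$ \cite[Assumption 2.1(ii)]{Wang}. The theorem gives no
rate and does not evaluate $Z_N(0;H)$.

\subsection{Method, scope, and organization}
We keep Wang's central operator but reach it differently. The ensemble is
log-concave when the potential is sufficiently convex. We combine the
Brascamp--Lieb inequality \cite{BL} with loop equations, in the tradition of
Johansson \cite{Joh}, to evaluate $\log Z_N[U]$ for real $U$ up to $O(1/r)$,
\emph{uniformly in $N$}. The normalization is read off from the Gaussian unitary
ensemble at $r=\infty$. The genus-one term is computed by endpoint residues, as in
\cite{ACKM,EO}.

The entries of the RH problem are averages of products and ratios of
characteristic polynomials, as in \cite{BS}. They are therefore partition
functions, and the first step bounds them. Cauchy's formula in the middle of
the band then shows that $Z_N$, suitably normalized, and the Fredholm determinant
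have almost the same logarithmic derivatives. Invertibility of the central
operator for real $U$ comes out as a conclusion. For another recent use of loop
equations to identify limits of log-gases, see \cite{BH}.

We do not address the identification with the quantum field theory, and we have
not optimized the exponents in the errors. For nonanalytic $H$ we treat only the
ratio, with real $\alpha$.

Section~\ref{sec:results} states the results. Section~\ref{sec:green} inverts
the equilibrium operator, Section~\ref{sec:loop} proves the a priori bounds, and
Section~\ref{sec:RH} treats the RH problem. Sections~\ref{sec:proof}
and~\ref{sec:rough} finish the proofs. The appendices contain the explicit
equilibrium calculations and the TBA case.

\section{Conventions, class of weights, and asymptotics}\label{sec:results}
The integral is invariant under $b\mapsto1/b$, so we fix $b\ge1$. Put
\[
 \phi=\frac\pi A,\quad p=\frac1{2B},\quad q=\frac1{2A},\quad R=r\sin\phi,\quad
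 V(x)=r\cosh x,\quad\varepsilon=(-1)^N .
\]
Note that $AB=A+B=Q^2$ and $\pi/B=\pi-\phi$. Let $S_a=\{|\Im z|\le a\}$, and
let $\Gamma_a$ be its positively oriented boundary. We write $(f,g)=\int_\R fg$,
without conjugation, and $\mu(f)=\int f\,d\mu$.

\begin{assumption}[Condition on $U$]\label{ass}
For some $a>0$, the function $U$ is holomorphic near $S_a$ and $U'$ is bounded on $S_a$.
\end{assumption}
A \emph{family} is a set of such functions with a common $a$ and a common
bound. We call $U$ \emph{real} if it is real on $\R$.

\paragraph{The equilibrium operator.}
Let $W(x)=-\log(4\sinh Ax\sinh Bx)$ and $K=-W'=A\coth Ax+B\coth Bx$. Define
\begin{equation}\label{eq:L}
 \cL u(x)=2Q^2u(x)+\mathrm{p.v.}\!\int_\R(u(x)-u(y))\,|K'(x-y)|\,dy .
\end{equation}
For compactly supported $u$ this equals $(\mathrm{p.v.}\,K*u)'$. Its Fourier
multiplier is
\[
 m(k)=\frac{\pi k\sinh(\pi k/2)}{\sinh(\pi pk)\sinh(\pi qk)}\ge2Q^2 .
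\]
Let $\cC_\infty$ be convolution with multiplier $1/m$. By the Paley--Wiener
theorem, its kernel is integrable against $e^{\kappa|x|}$ for $\kappa<2$. For
$I=[-L,L]$, let $\cC g$ be the solution of $\cL u=g$ in $(-L,L)$ that vanishes
elsewhere (Lemma~\ref{lem:inv}). The equilibrium density is $\rho=\cC V''$,
where $L$ is chosen so that $\rho$ has mass $N$.

\paragraph{The central determinant.}
Let $\vartheta=R\sinh-2\pi\cC_\infty U'$ and $0<\eta\le\min(a,\phi/2)$. For
$x\in\Gamma_\eta$ set
\[
 (\Theta(x),x^\flat,x^\sharp)=
 \begin{cases}(\varepsilon e^{i\vartheta(x)},\,x,\,x+i\phi),&\Im x>0,\\
 (\varepsilon e^{-i\vartheta(x)},\,x+i\phi,\,x),&\Im x<0,\end{cases}
\]
and define
\begin{equation}\label{eq:tau}
 \cT\psi(y)=\frac1{2\pi i}\oint_{\Gamma_\eta}
 \frac{\Theta(x)\psi(x)}{\sinh(x^\sharp-y^\flat)}\,dx,\qquad
 \tau_\varepsilon[U]=\det(1+\cT).
\end{equation}
The denominator stays away from zero, and $|\Theta(x)|\le Ce^{-cr\cosh\Re x}$.
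Hence the Fredholm series converges. By Cauchy's theorem its terms do not
depend on $\eta$. For the weights of \cite{Wang}, this is the limiting
two-contour determinant of \cite[Section 7]{Wang}, which equals the
$\tau_\varepsilon(\alpha)$ of that paper. The amplitudes agree by the Fourier
calculation in \cite[Appendix B]{Wang}.

\paragraph{Scalar normalization.}
Put
\[
 \gamma(\kappa)=\frac{\Gamma(1+\kappa/2)}{\Gamma(1+p\kappa)\Gamma(1+q\kappa)},\qquad
 d_\pm=\frac{\gamma'(\pm1)}{\gamma(\pm1)},\qquad
 X_N=\log\frac{N\,\Gamma(p)\Gamma(q)}{r\sqrt\pi},
\]
\begin{align}\label{eq:S}
 \mathcal S_N={}&\log\frac{N!}{2^{N(N-1)}}+\frac{Q^2N^2}2\Bigl(X_N-\frac32\Bigr)
 +N\log\frac\pi Q-\frac{Q^2-1}6X_N\notag\\
 &-\frac{r^2\sin\phi}{8\pi}\,(2X_N+2+d_++d_-)-\frac1{12}\log\frac N4+\zeta'(-1).
\end{align}

\begin{theorem}[Asymptotics of the integral]\label{thm:main}
Fix $b\ge1$ and $r>0$. As $N\to\infty$, uniformly for $U$ in any family,
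\begin{equation}\label{eq:main}
 \boxed{Z_N[U]=\exp\Bigl\{\mathcal S_N+\rho(U)+\tfrac12(U',\cC U')\Bigr\}
 \Bigl(\tau_\varepsilon[U]+O(N^{-1/61})\Bigr).}
\end{equation}
If $U$ is real, then $\tau_\pm[U]>0$.
\end{theorem}

As a numerical illustration, take $b=r=1$ and $U=0$. Then $Z_Ne^{-\mathcal S_N}$
is about $0.70$, $1.25$, $0.74$, $1.27$ for $N=1,2,3,4$. The Fredholm series
through second order gives $\tau_-\approx0.74$ and $\tau_+\approx1.28$.

\begin{corollary}[Ratio for complex $\alpha$]\label{cor:ratio}
Let $H$ be real and even and satisfy Assumption~\ref{ass}. Locally uniformly in
$\alpha\in\C$,
\[
 \frac{Z_N(\alpha;H)}{Z_N(0;H)}=e^{\alpha^2X_N/2}
 \left(\frac{\tau_\varepsilon[\alpha Qx+H]}{\tau_\varepsilon[H]}+O(N^{-1/10})\right).
\]
\end{corollary}

\begin{corollary}[Physical TBA specialization]\label{cor:TBA}
Let $\mathsf L=\log(1+e^{-\epsilon})$, where $\epsilon$ is the ground-state
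pseudoenergy with driving term $R\cosh$, and let $H=(\pi\cosh)^{-1}*\mathsf L$.
Locally uniformly in $\alpha\in\C$,
\begin{align*}
 Z_N(\alpha;H)=\exp\Bigl\{&\mathcal S_N+\frac{\alpha^2}2X_N
 +\frac R{\pi^2}\int_\R\mathsf L(y)\bigl[(X_N+d_-)\cosh y-y\sinh y\bigr]dy\\
 &+\tfrac12(H',\cC_\infty H')\Bigr\}\bigl(\tau_\varepsilon[\alpha Qx+H]+o(1)\bigr).
\end{align*}
\end{corollary}
The $R$-dependent part of the coefficient of $X_N$ is therefore
\[
 -\frac{2R}\pi\left[\frac R{8\sin\phi}-\frac1{2\pi}\int_\R\mathsf L(y)\cosh y\,dy\right].
\]
The bracket is the TBA ground-state energy in units of the mass, including the
bulk term of \cite{DdV}.

\begin{theorem}[Ratio without analyticity]\label{thm:rough}
Let $H:\R\to\R$ be bounded, measurable, and of bounded variation outside a
compact set. Let $H_n$ be its convolution with the Gaussian of variance $1/n$.
Along either parity, and locally uniformly in $\alpha\in\R$,
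\[
 \log\frac{Z_N(\alpha;H)}{Z_N(0;H)}-\frac{\alpha^2}2X_N\longrightarrow
 \frac{\alpha}{2Q}\bigl(H(+\infty)-H(-\infty)\bigr)
 +\lim_{n\to\infty}\log\frac{\tau_\varepsilon[\alpha Qx+H_n]}{\tau_\varepsilon[H_n]} .
\]
In particular, the last limit exists and is finite.
\end{theorem}

\section{The Green operator and the spectral function}\label{sec:green}

\subsection{Inversion on the band}
Evaluating \eqref{eq:L} at a minimum gives a maximum principle. If $u$ is
continuous, $u\ge0$ off $(-L,L)$ and $\cL u\ge0$ in $(-L,L)$, then $u\ge0$, and
$u>0$ at interior points where $\cL u>0$. Thus, for $g\ge0$, the function
$\cC g$ is nonnegative and increases with the interval. We use the barriers
$\cL e^{\kappa x}=m(i\kappa)e^{\kappa x}$, where
\begin{equation}\label{eq:m}
 m(i\kappa)=\frac{2Q^2}{\gamma(\kappa)\gamma(-\kappa)}>0\quad(|\kappa|<2),\qquad
 m(i)=\frac{2\pi}{\sin\phi},\qquad m(2i)=0 .
\end{equation}
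The operator $\cC$ is symmetric, with norm at most $1/(2Q^2)$ in $L^2$ and in
$L^\infty$.

For $\chi>0$ put $t=(1-e^{-4\chi})^{1/2}$ and
\[
 J(s)=\chi+p\log(1+ts)+q\log(1+t/s).
\]
Up to scaling, this is the logarithm of the Claeys--Romano map \cite{CR}. It has
two simple critical points, $s_+>0$ and $s_-\in(-1/t,-t)$. The substitution
$s\mapsto-(s+t)/(1+ts)$ changes the sign of $J$, so the critical values are
$\pm L$. By \eqref{eq:dL} below, $\chi\mapsto L$ is an increasing bijection of
$(0,\infty)$.

Following the real axis, one sees that $J$ is the Schwarz--Christoffel map of the
upper half-plane onto the strip $-\pi q<\Im z<\pi p$ slit along
$\R\setminus(-L,L)$. The preimage of $I$ and its mirror image form a Jordan curve
$\Sigma$. By reflection we obtain two inverse branches $s_A$ and $s_B$. They map
the cylinders $\C/\frac{i\pi}A\mathbb Z$ and $\C/\frac{i\pi}B\mathbb Z$, slit
along $I$ and with their ends added, onto the inside and the outside of $\Sigma$.
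We have $s_A(+\infty)=0$, $s_B(+\infty)=\infty$, and $s_{A,\pm}=s_{B,\mp}$ on $I$.

\begin{lemma}[Dirichlet problem]\label{lem:inv}
Let $f$ be holomorphic near $I$. There is a unique continuous $u=\cC f'$ that
vanishes off $I$, is smooth in $(-L,L)$, and satisfies $\cL u=f'$ there. For a
suitable constant $c_f$, the function
\[
 Y_f(z)=f(z)-c_f-\int K(z-y)u(y)\,dy
\]
has boundary values $\pm2\pi iu$ on $I$. Near $I$, the quotient
$Y_f/\sqrt{z^2-L^2}$ is holomorphic in $z$ and analytic in $L$.
\end{lemma}
\begin{proof}
Near $\Sigma$ write $f\circ J=f_{\rm in}+f_{\rm out}$, where the two terms are
holomorphic inside and outside $\Sigma$ on the sphere. The functions
$\Phi_A=f_{\rm in}(s_A)$ and $\Phi_B=f_{\rm out}(s_B)$ satisfy
$\Phi_{A,\pm}+\Phi_{B,\mp}=f$ on $I$. They therefore have the same jump, which we
call $-2\pi iu$. By Liouville's theorem on the two cylinders,
$\Phi_A+\Phi_B=c_f+K*u$. Hence $\mathrm{p.v.}\,K*u=f-c_f$ on $I$, and near $I$
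\begin{equation}\label{eq:Yf}
 Y_f=f_{\rm in}(s_B)-f_{\rm in}(s_A)=f_{\rm out}(s_A)-f_{\rm out}(s_B).
\end{equation}
This gives the last assertion. Uniqueness follows from the maximum principle.
\end{proof}

\begin{lemma}[Bounds uniform in $L$]\label{lem:bounds}
Fix $0<h\le\phi/4$ and $\frac12\le\kappa\le\frac54$. Let $f$ be meromorphic near
$S_h$, with $|f'|\le\cosh\kappa x$ on $\R$ and $|f-f(0)|\le\cosh(\kappa\Re z)$ on
$\Gamma_h$. Then $|Y_f|\le C\cosh(\kappa\Re z)$ on $\Gamma_h$.

If $f$ is holomorphic with $|f'|\le\cosh(\kappa\Re z)$ on $S_h$, the same bound
holds on $S_h\setminus I$. If moreover $\kappa\le1$ and $L\ge2$, then
\begin{equation}\label{eq:Ylim}
 |Y_f(z)\mp2\pi i\,\cC_\infty f'(z)|\le Ce^{-L}\cosh(2\Re z),\qquad0<\pm\Im z\le h .
\end{equation}
\end{lemma}
\begin{proof}
The barriers give $|u|\le C\cosh\kappa x$. For $x_0\in I_0=I\cap[-1,1]$,
\begin{equation}\label{eq:base}
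 Y_f(z)=f(z)-f(x_0)-\mathrm{p.v.}\!\int\bigl(K(z-y)-K(x_0-y)\bigr)u(y)\,dy .
\end{equation}
Let $z\in\Gamma_h$. For $|y|>2$ the kernel is
$O(e^{-2B\operatorname{dist}(y,[0,\Re z])})$, and $2B>2$. This range contributes
$O(\cosh(\kappa\Re z))$. For $|y|\le2$, average over $x_0\in I_0$. The Hilbert
transform is bounded on $L^2$ and $|I\cap[-2,2]|\le2|I_0|$, so the contribution
is $O(\sup_{[-2,2]}|u|)$. This proves the first claim. If $f$ is holomorphic, so
is $Y_f^2$, and the Phragm\'en--Lindel\"of principle gives the second.

Let $u_\infty=\cC_\infty f'$. With $u_\infty$ in place of $u$, the right side of
\eqref{eq:base} has boundary values $\pm2\pi iu_\infty$ on $\R$, so it equals
$\pm2\pi iu_\infty(z)$. The barrier $\cosh2x$ gives
$|u-u_\infty|\le Ce^{-L}\cosh2x$. The estimate above, applied to $u-u_\infty$,
proves \eqref{eq:Ylim} on $\Gamma_h$. For $|\Re z|\ge L$ it follows from the
second claim. In the remaining rectangle, apply the maximum modulus principle to
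the holomorphic function $(\pm Y_f-2\pi iu_\infty)/\cosh2z$.
\end{proof}

\subsection{Convex potentials}
For comparison arguments we need a slightly larger class of potentials. Let
$v(x)=r\cosh x+r_0$ with $r_0\ge0$. An even, real, entire $V$ is
\emph{admissible} if $\Re V''(z)\ge v(\Re z)/4$ and $|V''(z)|\le4v(\Re z)$ on
$S_{\phi/4}$. Put
\[
 \delta=\int_\R\frac{\cosh(x/2)}{v(x)}\,dx,\qquad\text{so that}\quad v\ge c/\delta .
\]
The potential $r\cosh x$ is admissible with $r_0=0$ and $\delta=C/r$.

The density $\rho=\cC V''$ satisfies $0<\rho\le Cv$ in $(-L,L)$. Its mass is
continuous and strictly increasing in $L$. It runs from $0$ to $\infty$, by
comparison with translates of a fixed interval. Choose $L$ so that the mass is
$N$. By parity $c_{V'}=0$, so
\[
 Y:=Y_{V'}=V'-K*\rho,\qquad\text{and $V+W*\rho$ is constant on $I$.}
\]
From $\Im\coth(x+iy)=-\sin2y/(\cosh2x-\cos2y)$ we get, for $0<y\le\phi/4$,
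\begin{equation}\label{eq:ImY}
 -\Im K(x+iy)\ge c_ye^{-2B|x|},\qquad\Im Y(x+iy)\ge\Im V'(x+iy)\ge y\,v(x)/4 .
\end{equation}
Thus $Y$ has no nonreal zeros in the strip, and it vanishes at $\pm L$ to order
exactly $\frac12$. On the two gaps $Y$ is real and strictly increasing.
Consequently
\[
 \xi_f=Y_f/Y
\]
continues across $I$, has no poles other than those of $f$, and equals
$\cC f'/\rho$ on $I$.

Let $K_z(x)=K(z-x)$ and $K^A_z(x)=A\coth A(z-x)$. Let $2h\le\phi/4$.
Lemma~\ref{lem:bounds} with $\kappa=\frac12$ and \eqref{eq:ImY} give
\begin{equation}\label{eq:xi}
 \oint_{\Gamma_h}|\xi_f|\,|d\zeta|\le C\delta\times
 \begin{cases}\sup_{S_h}|f'|,&f\text{ holomorphic near }S_h,\\
 e^{-|\Re z|/2},&f=K_z\text{ or }K_z^A,\quad z\in\Gamma_{2h}.\end{cases}
\end{equation}

\subsection{Exact equilibrium data}
Return to $V=r\cosh$. Let $D_N[U]=2^{N(N-1)}Z_N[U]/N!$ and
$n(\chi)=(1,\cC\cosh)$, so that $N=r\,n(\chi)$. Define
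\begin{gather*}
 \cE=\rho(V)+\tfrac12(\rho,W*\rho),\qquad
 \Lambda=-\frac{Q^2-1}6\chi-\frac1{12}\log\frac{t^2n'(\chi)}{4n(\chi)},\qquad
 T(z)=(K_z',\cC K_z'),\\
 \mathfrak c_N=\log\Bigl(\frac{(2\pi)^{N/2}}{(2Q)^N}\prod_{j<N}j!\Bigr)
 +\frac{3N^2}4-\frac{N^2}2\log N .
\end{gather*}
The expansion of the Barnes function gives
$\mathfrak c_N=N\log\frac\pi Q-\frac1{12}\log N+\zeta'(-1)+O(N^{-2})$.
The next proposition is proved in Appendix~\ref{app:eq}.

\begin{proposition}\label{prop:eq}
\textup{(i)} We have $(1,\cC1)=\chi/Q^2$. As $N/r\to\infty$, the difference
$L-\chi$ has a finite limit $\ell_0$, and
\begin{gather*}
 \chi=X_N+O(r^2/N^2),\qquad
 \Lambda=-\tfrac{Q^2-1}6X_N+\tfrac1{12}\log4+O(r^2/N^2),\\
 -\cE=\tfrac{Q^2N^2}2\bigl(X_N-\tfrac32\bigr)
 -\tfrac{r^2\sin\phi}{8\pi}(2X_N+2+d_++d_-)+O(r^4X_N/N^2).
\end{gather*}
\textup{(ii)} If $\xi$ is odd, bounded and holomorphic on $S_h$, $h\le\phi/4$, then
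$\frac1{8\pi i}\oint_{\Gamma_h}\xi T=\frac18\xi'(L)+\frac12\beta\xi(L)$. The
coefficient $\beta=\beta(L)$ is bounded for $L\ge1$.

\noindent\textup{(iii)} At fixed $N$, $r\partial_r\cE=\rho(V)$ and
$r\partial_r\Lambda=-\frac1{8\pi i}\oint_{\Gamma_h}\xi_VT$.

\noindent\textup{(iv)} At fixed $N$, $\log D_N[0]+\cE-\Lambda-\mathfrak c_N\to0$
as $r\to\infty$.
\end{proposition}

Our normalized partition function is
\begin{equation}\label{eq:cZ}
 \cZ_N[U]=\frac{D_N[U]}{\mathcal N_N[U]},\qquad
 \mathcal N_N[U]=\exp\bigl\{-\cE+\Lambda+\mathfrak c_N+\rho(U)+\tfrac12(U',\cC U')\bigr\}.
\end{equation}
It is unchanged when a constant is added to $U$. By (i), formula \eqref{eq:main}
follows from $\cZ_N[U]=\tau_\varepsilon[U]+O(N^{-1/61})$. We write $\partial_f$
for the derivative with respect to $U$ in the direction $f$.

\section{Loop equations and a priori bounds}\label{sec:loop}
For admissible $V$ and real $U$, let $\E$ denote expectation in the ensemble with
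one-body weight $w=e^{-V+U}$. Put
\[
 \nu=\sum_j\delta_{\lambda_j}-\rho,\qquad G(z)=\nu(K_z).
\]
Since $\nu$ has mass zero, $G$ decays like $e^{-2B|\Re z|}$ for each $N$,
pointwise and in every moment. By residues, $\nu(f)=\frac1{4\pi i}\oint_{\Gamma_h}fG$.

\begin{lemma}[Loop equation]
Let $h\le\min(a,\phi/4)$. Let $f$ be holomorphic near $S_h$ with
$f'=O(e^{5|z|/4})$, and let $F(\lambda)$ be bounded with bounded gradient. Then
\begin{equation}\label{eq:loop}
 \E[F\nu(f)]=(f',\cC U')\,\E F+\frac1{8\pi i}\oint_{\Gamma_h}
 \xi_f\,\E\bigl[F(G^2+2U'G)\bigr]dz+\E\sum_j\xi_f(\lambda_j)\partial_jF .
\end{equation}
For complex $U$ the same identity holds for the unnormalized integrals.
\end{lemma}
\begin{proof}
Write $\xi=\xi_f$ and integrate over a long rectangle. We have
$G-Y=\sum_jK(z-\lambda_j)-V'$ and $K(z)=2/z+O(z)$. Therefore
\[
 \frac1{8\pi i}\oint\xi\,(G-Y)^2=\sum_j\Bigl\{\xi'(\lambda_j)
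 +\xi(\lambda_j)\Bigl(\sum_{i\ne j}K(\lambda_j-\lambda_i)-V'(\lambda_j)\Bigr)\Bigr\}.
\]
On the left, $\xi Y^2$ is holomorphic and drops out. Since $K$ is odd,
$\oint K(z-x)K(z-y)\,dz=0$, and so $\oint Y_fG=\oint fG$. The left side thus
equals $\frac1{8\pi i}\oint\xi G^2-\nu(f)$. Also
$\sum_j(\xi U')(\lambda_j)=(\cC f',U')+\frac1{4\pi i}\oint\xi U'G$. Now integrate
by parts along the vector field $F\sum_j\xi(\lambda_j)\partial_j$.
\end{proof}

\begin{proposition}[Bounded fluctuations]\label{prop:apriori}
Fix $r_1>0$, a family of real $U$, and $h$ with $0<2h\le\min(a,\phi/4)$. For
$V=r\cosh$, all $r\ge r_1$ and all $N\ge1$, we have $\E|G(z)|^4\le C$ on
$\Gamma_h\cup\Gamma_{2h}$.
\end{proposition}
\begin{proof}
\emph{Step 1: admissible $V$ with $\delta$ small.} Then $V''-U''\ge v/8$ and
$v\ge1$. The interaction energy is convex on the chamber
$\lambda_1<\dots<\lambda_N$. The Brascamp--Lieb inequality \cite[Theorem 4.1]{BL}
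bounds a variance by the inverse Hessian, and here it gives
\[
 \Var F\le8\,\E\sum_j\frac{|\partial_jF|^2}{v(\lambda_j)} .
\]
Let $z\in\Gamma_h\cup\Gamma_{2h}$ and $x=\Re z$. We have
$v(x)\le e^{|x-\lambda|}v(\lambda)$ and $|K'(z-\lambda)|\le Ce^{-2B|x-\lambda|}$.
By \eqref{eq:ImY} and $\rho\le Cv$,
\begin{equation}\label{eq:grad}
 \sum_j\frac{|\partial_jG(z)|^2}{v(\lambda_j)}
 \le\frac C{v(x)}\Bigl|\Im\sum_jK(z-\lambda_j)\Bigr|\le C(1+|G(z)|).
\end{equation}
Let $M$ be the supremum of $\E|G|^2$ over the two contours. Then
$\Var G(z)\le C(1+\sqrt M)$.

To bound the mean, use \eqref{eq:loop} with $F=1$ and $f=K_z$. If
$z\in\Gamma_{2h}$, integrate over $\Gamma_h$. If $z\in\Gamma_h$, start on
$\Gamma_{h/2}$ and move the contour to $\Gamma_{2h}$. This crosses the pole of
$\xi_f$ at $z$, whose residue is $-2/Y(z)=O(\delta)$. In both cases
Lemma~\ref{lem:bounds} and \eqref{eq:ImY} give $|\E G(z)|\le C+C\delta(1+M)$. Hence
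\[
 M\le C_1+C_1\delta^2M^2 .
\]
If $4C_1^2\delta^2<1$, this excludes $M=2C_1$. It does so also for $(sV,sv)$ with
any $s\ge1$. At fixed $N$, the quantity $M$ is continuous in $s$. It tends to zero
as $s\to\infty$, because the particles and the band shrink to the origin.
Therefore $M<2C_1$. Finally, take $F=|G(z)|^2$ in the variance bound. By
\eqref{eq:grad}, $\E|G|^4\le C+C(\E|G|^4)^{3/4}$, so the fourth moment is bounded.

\emph{Step 2: bounded $r$.} Step 1 covers $r\ge r_2$ for some $r_2$. For
$r_1\le r\le r_2$ put $g(z)=r_0^3e^{-z^2/r_0^2}$ and $\widetilde V=V-g$. For large
$r_0$ we have $|g''|\le3r_0$ on $S_{\phi/4}$, and $-\Re g''\ge r_0/2$ there when
$|\Re z|\le r_0/2$. So $\widetilde V$ is admissible with $v=r\cosh+r_0$. Fix
$r_0$ so large that Step 1 applies, and mark its objects by tildes. Since $g\ge0$
on $\R$, Jensen's inequality gives
\[
 \frac{d\mathbb P}{d\widetilde{\mathbb P}}
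 =\frac{e^{-\sum g(\lambda_j)}}{\widetilde\E e^{-\sum g(\lambda_j)}}
 \le\exp\Bigl\{\widetilde\rho(g)+\frac1{4\pi i}\oint_{\Gamma_h}g\,\widetilde\E\widetilde G\Bigr\}\le C .
\]
It remains to bound $G-\widetilde G=K'*d$, where
$d(x)=\int_{-\infty}^x(\widetilde\rho-\rho)$ is odd. On $\R$ we have
$\cL d=-g'-\Re\widetilde Y+\Re Y$. A positive maximum of $d$ lies in
$(-\widetilde L,L)$, where $\Re\widetilde Y\ge0\ge\Re Y$. Hence
$2Q^2\max d\le\|g'\|_\infty$.
\end{proof}

From now on $V=r\cosh$.

\begin{corollary}[Uniform evaluation up to $O(1/r)$]\label{cor:apriori}
In the setting of Proposition~\ref{prop:apriori}, $|\log\cZ_N[U]|\le C/r$. For
$U=0$ and $z\in\Gamma_{2h}$,
\begin{equation}\label{eq:T}
 |\E G(z)^2-T(z)|\le Cr^{-1}e^{-|\Re z|/2},
\end{equation}
and
\begin{equation}\label{eq:dr}
 r\partial_r\log\cZ_N[0]=-\mathcal Q(V),\qquad
 \mathcal Q(f):=\frac1{8\pi i}\oint_{\Gamma_{2h}}\xi_f\,(\E G^2-T)\,dz .
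\end{equation}
\end{corollary}
\begin{proof}
Take $f=K_z$ and $F=G(z)$ in \eqref{eq:loop}. The last term equals
$T(z)+\frac1{4\pi i}\oint_{\Gamma_h}\xi_ff'\,\E G$, so \eqref{eq:xi} gives
\eqref{eq:T}. Identity \eqref{eq:dr} follows from \eqref{eq:loop} with $F=1$,
$f=V$, and Proposition~\ref{prop:eq}(iii). Lemma~\ref{lem:bounds} with $\kappa=1$
shows that $\xi_V$ is uniformly bounded on $\Gamma_{2h}$, so $|\mathcal Q(V)|\le C/r$.
Integrate from $r=\infty$ and use Proposition~\ref{prop:eq}(iv). This bounds
$\log\cZ_N[0]$. Finally, \eqref{eq:loop} and \eqref{eq:xi} give
$|\frac d{ds}\log\cZ_N[sU]|\le C/r$ for $0\le s\le1$.
\end{proof}

For complex $U$, taking absolute values in \eqref{eq:Z} now gives, on any family,
\begin{equation}\label{eq:crude}
 |\cZ_N[U]|\le C\exp\Bigl\{\frac1{4Q^2}\int_{-L}^L|\Im U'|^2\Bigr\}.
\end{equation}
Let $\E^*$ be the integral against the integrand of \eqref{eq:Z}, scaled so that
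it computes $\cZ_N[U]$ in place of $Z_N[U]$. Then
\begin{equation}\label{eq:laplace}
 \E^*e^{\nu(f)}=\cZ_N[U+f]\exp\bigl\{(f',\cC U')+\tfrac12(f',\cC f')\bigr\}.
\end{equation}

\section{The vector RH problem and the central differential identity}\label{sec:RH}
A \emph{perturbation} of a family $\mathcal U$ is a family, possibly on a thinner
strip, of functions $U+f$ with $U\in\mathcal U$ and $\|\Im f'\|_{L^1(\R)}$
uniformly bounded. We abbreviate $\tau=\tau_\varepsilon[U]$.

\begin{proposition}[Differential identity]\label{prop:wronskian}
Let $\mathcal U$ be a family on $S_a$, let $\mathcal R\subset[r_1,\infty)$, and
let $\sigma\ge0$. Suppose that $\cZ_N=O(N^\sigma)$ on every perturbation of
$\mathcal U$, uniformly in $r\in\mathcal R$. Then, for large $N$,
\[
 |\tau\,\partial_f\cZ_N-\cZ_N\,\partial_f\tau|\le CN^{\sigma-1/10}\sup_{S_a}|f'|
\]
for all $U\in\mathcal U$, all $r\in\mathcal R$ with $r\le N^{1/10}$, and all $f$
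holomorphic near $S_a$ with bounded derivative.
\end{proposition}

We keep these hypotheses throughout the section. Thus
$e^L\asymp N/r\ge N^{9/10}$. Normalize $U(0)=0$, and fix
$\eta\le\min(a/2,\phi/8,1/8)$. Let $z$ satisfy $\Im z\in\{2\eta,\phi-2\eta\}$.

\subsection{The vector problem and its normalization}
Define
\[
 F(\zeta)=\frac A{\sinh A(\zeta-z)}\,\E^*\prod_j
 \frac{\sinh A(z-\lambda_j)}{\sinh A(\zeta-\lambda_j)},\qquad
 P(\zeta)=\frac{D_{N-1}[U+f_\zeta]}{\mathcal N_N[U]},
\]
where $f_\zeta(x)=\log(2\sinh A(z-x))+\log(2\sinh B(\zeta-x))$. The function $P$
is entire. Let $k(x)=A/\sinh Ax$ for even $N$ and $k(x)=A\coth Ax$ for odd $N$.
Partial fractions in $\zeta$, followed by the symmetry of the integrand, give
\begin{equation}\label{eq:cauchy}
 F(\zeta)=\cZ_N\,k(\zeta-z)-\int_\R k(\zeta-x)P(x)w(x)\,dx .
\end{equation}
In particular $F_+-F_-=2\pi iPw$ on $\R$.

The complex density $\mu=\rho-(\cC U')'$ has mass $N$, and $V-U+W*\mu$ equals a
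constant $\ell$ on $I$. With principal logarithms, put
$g_A(\zeta)=\int\log(2\sinh A(\zeta-y))\mu(y)\,dy$ for $0<|\Im\zeta|<\pi/A$, and
define $g_B$ likewise. Set
\[
 \sa=Fe^{g_A-g_A(z)},\qquad\sbb=2\pi iPe^{-g_B-g_A(z)-\ell},\qquad
 \Theta_N=e^{-(g_A+g_B-V+U+\ell)} .
\]
On $I$ we have $g_{A,\pm}+g_{B,\mp}=V-U-\ell$. Each $g$ gains $i\pi N$ under
translation from its lower strip to its upper strip. This gives the following
properties.

\paragraph{RH problem for $(\sa,\sbb)$.}
\begin{enumerate}
\item From the lower strips to the upper ones, $\sa(\zeta+i\pi/A)=-\sa(\zeta)$ and
$\sbb(\zeta+i\pi/B)=-\sbb(\zeta)$.
\item On $(-L,L)$, we have $\sa_+=(\sbb+\Theta_N\sa)_-$ and $-\sa_-=(\sbb-\Theta_N\sa)_+$.
\item The only singularity in the upper strips is the pole of $\sa$ at $z$, where
\begin{equation}\label{eq:pole}
 \sa(\zeta)=\frac{\cZ_N}{\zeta-z}-\partial_{K^A_z}\cZ_N+O(\zeta-z).
\end{equation}
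\end{enumerate}
Moreover $\Theta_N=\varepsilon\exp(\int_0^\zeta Y-Y_U)$. By \eqref{eq:ImY} and
Lemma~\ref{lem:bounds}, on $\Gamma_\eta\cap\{|\Re\zeta|\le L\}$,
\begin{equation}\label{eq:Theta}
 |\Theta_N|\le Ce^{-cr\cosh\Re\zeta},\qquad
 |\Theta_N-\Theta|\le Ce^{-L}e^{-c\cosh\Re\zeta}.
\end{equation}

\subsection{Bounds for the two components}
\begin{lemma}\label{lem:ab}
We have $|\sa(\zeta)|\le CN^\sigma$ if $\eta\le\Im\zeta\le\pi/A-\eta$ and
$|\zeta-z|\ge\eta$. We have $|\sbb(\zeta)|\le CN^\sigma$ if
$\eta\le\Im\zeta\le\pi/B-\eta$. Both bounds are uniform in $\Re z$ and $\Re\zeta$.
\end{lemma}
\begin{proof}
Put $d=|\Re(\zeta-z)|$. Let $f(x)=\log\sinh A(z-x)-\log\sinh A(\zeta-x)$. The
functions $U+f$ form a perturbation, and $\|f'\|_2^2=4A^2d+O(1)$. By
\eqref{eq:laplace},
\[
 |\sa(\zeta)|=\frac{A\,|\cZ_N[U+f]\,e^{(f',\cC f')/2}|}{|\sinh A(\zeta-z)|}
 \le CN^\sigma e^{(A^2/Q^2-A)d}=CN^\sigma e^{-d}.
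\]

For $\sbb$, take $f=f_\zeta$. The functions $U+f$ again form a perturbation. Let
a star mark the data for $N-1$ particles, whose band lies inside $I$. Put
$\mu^*=\rho^*-(\cC^*(U+f)')'$ and $\varpi=\mu-\mu^*$. The exponent in
\eqref{eq:cZ} can be written as
$\Lambda+\mathfrak c_N-\mu(V-U)-\frac12(\mu,W*\mu)$, and similarly for $N-1$
particles and $U+f$. Expand the second quadratic form around $\mu$. By
Proposition~\ref{prop:eq}(i), the quantities $\chi$, $\Lambda$ and $\mathfrak c_N$
change by $O(1)$ between $N-1$ and $N$. Hence
\[
 \sbb(\zeta)=2\pi i\,\cZ_{N-1}[U+f]\,e^{-\Delta+O(1)},\qquad
 \Delta=\tfrac12(\varpi,W*\varpi)+\varpi(f).
\]
Let $\varpi_0$ be a fixed smooth probability density of compact support,
translated to $\Re z$. Write $\varpi=\varpi_0+u'$, with $u$ of compact support,
and put $\psi=f'-K*\varpi_0$. Then
\[
 \Re\Delta=Bd+O(1)+\Re\bigl\{\tfrac12(u,\cL u)-(u,\psi)\bigr\},\qquad
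 \|\Re\psi\|_2^2=4B^2d+O(1),\qquad\|\Im\psi\|_2=O(1).
\]
The imaginary part of $u$ is $\cC^*\Im f'-(\cC-\cC^*)\Im U'$, and its $\cL$-energy
is bounded. Indeed $\|\Im f'\|_2=O(1)$. For real bounded $g$, the energy of
$(\cC-\cC^*)g$ equals
\[
 (g,(\cC-\cC^*)g)\le\|g\|_\infty^2\,(\chi-\chi^*)/Q^2,
\]
because $\cC-\cC^*$ preserves positivity. For the real part of $u$ we use
$\cL\ge2Q^2$ and complete the square. This gives
$\Re\Delta\ge(B-B^2/Q^2)d-C=d-C$.
\end{proof}

By the jump relations, the following functions are holomorphic in the rectangle
$|\Re\zeta|<L$, $|\Im\zeta|<\eta$:
\[
 \Psi_1=\begin{cases}\sa,&\Im\zeta>0,\\\sbb+\Theta_N\sa,&\Im\zeta<0,\end{cases}\qquad
 \Psi_2=\begin{cases}\sbb-\Theta_N\sa,&\Im\zeta>0,\\-\sa,&\Im\zeta<0.\end{cases}
\]
On the horizontal sides they are $O(N^\sigma)$. On the vertical sides a rough
bound suffices. Estimating the integrand gives
$\log|P(\zeta)|\le CN^2\log N+CN|\Re\zeta|$. Moving the contour in
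\eqref{eq:cauchy} away from $\zeta$ gives $\log|F|\le CN^2\log N$ on the rectangle.
There $g_A$, $g_B$ and $\ell$ are $O(N\log N)$: this is clear at $\zeta=i\eta$,
Lemma~\ref{lem:bounds} controls $g_A+g_B+\ell$, and $g_A-g_B$ has a smooth kernel.
So $\log|\Psi_j|\le N^3$ for large $N$.

Seen from $|\Re\zeta|\le L/2$, the vertical sides have harmonic measure
$O(e^{-\pi L/(4\eta)})=O(N^{-5})$. Since $\log|\Psi_j|$ is subharmonic,
\begin{equation}\label{eq:inside}
 |\Psi_1|+|\Psi_2|\le CN^\sigma,\qquad|\Re\zeta|\le L/2,\quad|\Im\zeta|\le\eta .
\end{equation}
This estimate takes the place of the endpoint parametrices.

\subsection{The scalar problem on the cylinder}
\begin{proof}[Proof of Proposition~\ref{prop:wronskian}]
First let $|\Re z|\le L/4$. For $|\Re\zeta|\le L/2$, define $\Psi=\sa$ on
$0<\Im\zeta<\phi$. Continue it by $\Psi_1(\zeta)$ down to height $-\eta$, and by
$\Psi_2(\zeta-i\phi)$ up to height $\phi+\eta$. Put $\Psi(\zeta)=\sbb(\zeta-i\phi)$
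for $\phi+\eta<\Im\zeta<\pi-\eta$, and extend by $\Psi(\zeta+i\pi)=-\Psi(\zeta)$.

The function $\Psi$ jumps only at the points $x^\sharp$, $x\in\Gamma_\eta$, and
their translates. Its upper value minus its lower value there is
$\pm\Theta_N(x)\Psi(x^\flat)$ for $\Im x=\pm\eta$. Away from the pole it is
$O(N^\sigma)$, by Lemma~\ref{lem:ab} and \eqref{eq:inside}. Apply Cauchy's formula
with kernel $1/\sinh$ over one period, and use \eqref{eq:Theta}. For
$|\Re\zeta|\le L/4$ we obtain
\begin{equation}\label{eq:Psi}
 \Psi(\zeta)=\frac{\cZ_N}{\sinh(\zeta-z)}
 -\frac1{2\pi i}\int_{\Gamma_\eta,\ |\Re x|\le L/4}
 \frac{\Theta(x)\Psi(x^\flat)}{\sinh(x^\sharp-\zeta)}\,dx+O(\epsilon_N),
\end{equation}
provided $\eta\le\Im\zeta\le\phi-\eta$. Here $\epsilon_N=N^\sigma e^{-L/4}$ bounds
the contribution of the vertical sides.

Put $\psi(y)=\Psi(y^\flat)$ for $y\in\Gamma_\eta$ with $|\Re y|\le L/4$. On the
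rest of $\Gamma_\eta$, define $\psi(y)$ by the two explicit terms of
\eqref{eq:Psi} at $\zeta=y^\flat$. By \eqref{eq:Psi} and \eqref{eq:pole},
\[
 (1+\cT)\psi(y)=\frac{\cZ_N}{\sinh(y^\flat-z)}+O(\epsilon_N),\qquad
 \partial_{K_z^A}\cZ_N=\frac1{2\pi i}\oint_{\Gamma_\eta}
 \frac{\Theta(x)\psi(x)}{\sinh(x^\sharp-z)}\,dx+O(\epsilon_N).
\]
Fredholm's first minor defines an operator $\mathcal A$ that commutes with $\cT$
and satisfies $\mathcal A(1+\cT)=\tau$, whether or not $\tau$ vanishes. By
Hadamard's inequality it is uniformly bounded in the supremum norm. Also
$\partial_f\tau=\Tr(\mathcal A\,\partial_f\cT)$. Applying $\mathcal A$ to the first
equation gives
\[
 \tau\,\partial_{K_z^A}\cZ_N=\cZ_N\Tr(\mathcal A\Pi)+O(\epsilon_N),
\]
where the rank-one operator $\Pi$ has, with respect to $\Theta(x)dx/(2\pi i)$, the kernel
\[
 \frac1{\sinh(y^\flat-z)\sinh(x^\sharp-z)}
 =\frac{\coth(y^\flat-z)-\coth(x^\sharp-z)}{\sinh(x^\sharp-y^\flat)} .
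\]
Next,
\[
 2\pi i\,\cC_\infty(K_z^A)'(x)=\coth(x+i\phi-z)-\coth(x-z).
\]
Indeed, at $z=i\phi/2$ both sides have Fourier transform
$-2\pi i\sinh(\pi pk)/\sinh(\pi k/2)$, and both are analytic in $z$. Therefore
$\partial_{K_z^A}\log\Theta(x)=\coth(x^\flat-z)-\coth(x^\sharp-z)$. Cyclicity of
the trace now gives $\Tr(\mathcal A\Pi)=\partial_{K_z^A}\tau$. Thus
\[
 \mathcal W(z):=\tau\,\partial_{K_z^A}\cZ_N-\cZ_N\,\partial_{K_z^A}\tau=O(\epsilon_N),
 \qquad|\Re z|\le L/4 .
\]
Since $K_z^A$ has period $i\phi$ in $z$, this holds on both lines of $\Gamma_{2\eta}$.

For the remaining $z$ we use the loop equation. Take $f=sK_\zeta$ in
\eqref{eq:laplace}, with $|s|\le1$. Cauchy's estimates in $s$ show that $\E^*G$ and
$\E^*G^2$ are $O(N^\sigma)$ on $\Gamma_\eta$. By \eqref{eq:loop} and
\eqref{eq:xi}, $\partial_{K_z^A}\cZ_N=O(N^\sigma e^{-|\Re z|/2})$. The decay of
$\Theta$ gives $\partial_{K_z^A}\tau=O(e^{-|\Re z|})$. So
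$\mathcal W(z)=O(N^\sigma e^{-|\Re z|/2})$ on all of $\Gamma_{2\eta}$.

Finally, let $f(0)=0$ and $|f'|\le1$. On $S_\eta$ we have
$f'=\frac1{2\pi i}\oint_{\Gamma_{2\eta}}f(z)(K_z^A)'\,dz$. The quantity to be
estimated is therefore $\frac1{2\pi i}\oint_{\Gamma_{2\eta}}f\,\mathcal W$. It is
$O(N^\sigma Le^{-L/8})=O(N^{\sigma-1/10})$.
\end{proof}

\section{Asymptotics of the integral and of the ratio}\label{sec:proof}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{The case $U=0$.} By \eqref{eq:crude}, Proposition~\ref{prop:wronskian}
applies with $\sigma=0$ and $\mathcal R=[r_1,\infty)$. Let $r_1\le r\le N^{1/60}$
and $\theta=N^{-1/15}$. Split $V=f_1+f_2$, where
$f_1=r\theta^{-1}\log(1+\theta\cosh z)$. On $S_{\phi/4}$,
\[
 |f_1'|\le Cr/\theta,\qquad|f_2'|\le Cr\theta^{1/4}\cosh(\tfrac54\Re z).
\]
Lemma~\ref{lem:bounds} and \eqref{eq:T} give $\mathcal Q(f_2)=O(\theta^{1/4})$. The
decay of $\Theta$ gives $\partial_{f_2}\tau=O(\theta^{1/4})$.

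For $f_1$, we have $|\xi_{f_1}|\le C\theta^{-1}e^{-|\Re z|/2}$ on $\Gamma_{2h}$, and
hence in $S_{2h}$. By \eqref{eq:loop} and Proposition~\ref{prop:eq}(ii),
$\mathcal Q(f_1)=\partial_{f_1}\log\cZ_N+O(\theta^{-1}e^{-L/2})$. Since
$R\sinh=2\pi\cC_\infty V'$, we also have $r\partial_r\tau=-\partial_V\tau$. So
\eqref{eq:dr} and Proposition~\ref{prop:wronskian} yield
\[
 r\partial_r\frac\tau{\cZ_N}=\frac{\tau\mathcal Q(V)-\partial_V\tau}{\cZ_N}
 =O\bigl(\theta^{1/4}+r\theta^{-1}N^{-1/10}\bigr)=O(N^{-1/60}).
\]
At $r=N^{1/60}$, both $\tau$ and $\cZ_N$ are $1+O(N^{-1/60})$, the latter by
Corollary~\ref{cor:apriori}. Integrating down to a fixed $r$ gives
\begin{equation}\label{eq:zero}
 \cZ_N[0]=\tau_\varepsilon[0]+O(N^{-1/60}\log N).
\end{equation}
Since $\cZ_N[0]\ge c>0$, it follows that $\tau_\pm[0]>0$.

\emph{General $U$.} Fix $r$ and $y>0$. Let $\mathfrak F_y$ consist of the families
for which $\int_{-X}^X|\Im U'|^2\le y'X+C$ for all $X>0$, with some $y'<y$ and some
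$C$. Every family lies in some $\mathfrak F_y$. This class is closed under
perturbations. With $\mathcal U$ it also contains
$\{sU:U\in\mathcal U,\ s\in\Omega\}$, for a small complex neighborhood $\Omega$ of
$[0,1]$.

Suppose that $\cZ_N=O(N^\sigma)$ on every family in $\mathfrak F_y$. By
\eqref{eq:crude}, this is true for $\sigma=y/(4Q^2)$. By
Proposition~\ref{prop:wronskian}, the Wronskian of $s\mapsto\tau_\varepsilon[sU]$
and $s\mapsto\cZ_N[sU]$ is $O(N^{\sigma-1/10})$ on $\Omega$.

The functions $\tau_\varepsilon[sU]$ form a normal family, and all have the same
nonzero value at $s=0$. By compactness, for each $U$ there is a path in $\Omega$
from $0$ to a circle about $1$, and then around that circle, on which
$|\tau_\varepsilon[sU]|\ge c$. The constant $c$ and a bound for the length are
independent of $U$. Integrate $(\cZ_N/\tau)'$ along this path, and apply the
maximum modulus principle inside the circle. We get
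\begin{equation}\label{eq:ratio}
 \cZ_N[U]=\frac{\cZ_N[0]}{\tau_\varepsilon[0]}\,\tau_\varepsilon[U]+O(N^{\sigma-1/10}).
\end{equation}
So the supposition holds with $\max(\sigma-\frac1{10},0)$ in place of $\sigma$.
After finitely many repetitions, \eqref{eq:ratio} holds with $\sigma=0$. Together
with \eqref{eq:zero}, this proves \eqref{eq:main}. For real $U$,
Corollary~\ref{cor:apriori} gives $\tau_\varepsilon[U]=\lim\cZ_N[U]>0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ratio}]
The density $\rho$ is even and $(1,\cC1)=\chi/Q^2$. For any $H$, therefore,
\begin{equation}\label{eq:cross}
 \frac{\mathcal N_N[\alpha Qx+H]}{\mathcal N_N[H]}
 =\exp\bigl\{\tfrac12\alpha^2\chi+\alpha Q(H',\cC1)\bigr\}.
\end{equation}
The last term vanishes for even $H$. Use \eqref{eq:ratio} with $\sigma=0$, and
$\chi=X_N+O(N^{-2})$.
\end{proof}

\section{Weights without analyticity}\label{sec:rough}
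Write $F_N(\alpha;H)=\log[Z_N(\alpha;H)/Z_N(0;H)]$. In this section $\alpha$, $H$
and $h$ are real.

\begin{lemma}[Lipschitz bound]\label{lem:lip}
If $H$ is bounded and measurable and $h$ has finite total variation, then for all $N$
\[
 |F_N(\alpha;H+h)-F_N(\alpha;H)|\le\lceil|\alpha|/2Q\rceil\operatorname{TV}(h).
\]
\end{lemma}
\begin{proof}
On the ordered chamber the density is log-supermodular for any one-body weight,
since $K'<0$. By the FKG inequality \cite{KR}, multiplying such a density by an
increasing function raises the mean of every increasing function. Let
$n_x=\#\{j:\lambda_j>x\}$. Then $\E_{N,\alpha}n_x$ increases with $\alpha$.

Compare with the ensemble $(N-1,\alpha+Q)$. Relative to it, the upper $N-1$
particles of $(N,\alpha)$ and the lower $N-1$ particles of $(N,\alpha+2Q)$ have
densities proportional to
\[
 \int_{y<\min\lambda_j}w_\alpha(y)\prod_je^{-W(\lambda_j-y)-Q^2\lambda_j}dy,\qquad
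 \int_{y>\max\lambda_j}w_{\alpha+2Q}(y)\prod_je^{-W(y-\lambda_j)+Q^2\lambda_j}dy,
\]
where $w_\alpha=e^{-V+\alpha Qx+H}$. Since $K>Q^2$ on $(0,\infty)$, the first is
increasing and the second is decreasing. Hence
\[
 \E_{N,\alpha+2Q}\,n_x\le1+\E_{N-1,\alpha+Q}\,n_x\le1+\E_{N,\alpha}\,n_x .
\]
Thus $|\E_{N,\alpha}n_x-\E_{N,0}n_x|\le\lceil|\alpha|/2Q\rceil$ for every $H$. It
remains to integrate the identity
$\frac d{ds}F_N(\alpha;H+sh)=\int(\E_{N,\alpha}n_x-\E_{N,0}n_x)\,dh(x)$, whose
expectations are taken for $H+sh$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rough}]
Each $H_n$ satisfies Assumption~\ref{ass}, and $H_n'\in L^1$. As $L\to\infty$, the
function $\cC1$ increases to $1/(2Q^2)$. Theorem~\ref{thm:main} and
\eqref{eq:cross} thus give the limit of $F_N(\alpha;H_n)-\frac12\alpha^2X_N$. It
suffices to prove
\begin{equation}\label{eq:approx}
 \lim_{n\to\infty}\limsup_{N\to\infty}|F_N(\alpha;H)-F_N(\alpha;H_n)|=0,
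\end{equation}
locally uniformly in $\alpha$. Convolution does not increase total variation. By
Lemma~\ref{lem:lip} we may therefore assume that $H$ is constant near $+\infty$ and
near $-\infty$. Then $h=H-H_1$ and $h_n=H_n-H_1$ are bounded in modulus by
$g=Ce^{-x^2/4}$, and $h_n\to h$ almost everywhere.

Let $U=\alpha Qx+H_1$, and let $\varrho$ be the one-point density for $U+g$. Then
\[
 \bigl|\E_Ue^{\sum h(\lambda_j)}-\E_Ue^{\sum h_n(\lambda_j)}\bigr|
 \le\E_Ue^{\sum g(\lambda_j)}\int|h-h_n|\,\varrho .
\]
By Proposition~\ref{prop:apriori}, the sums $\sum g(\lambda_j)$ and
$\sum\sqrt g(\lambda_j)$ have bounded means, both for $U$ and for $U+g$. Jensen's
inequality then bounds all three exponential moments above and below. Also
$\int_{|x|>X}g\varrho\to0$ as $X\to\infty$, uniformly in $N$.

It remains to bound $\varrho$ on compact sets, uniformly for large $N$. For each
$N$ it is bounded and holomorphic on $S_{2\eta}$. In the notation of
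Section~\ref{sec:RH} for the weight $U+g$, we have
$\varrho(z)=\sbb(z)/(2\pi i\,\cZ_N\Theta_N(z))$ when $\Im z=2\eta$.
Lemma~\ref{lem:ab} with $\sigma=0$ and Lemma~\ref{lem:bounds} give
$|\varrho|\le Ce^{C\cosh\Re z}$ on that line, and by reality on $\Gamma_{2\eta}$.
The Phragm\'en--Lindel\"of principle for $\varrho\,e^{-C'\cosh z}$ gives the
required bound on $\R$. This proves \eqref{eq:approx}.
\end{proof}

\appendix
\section{The exact equilibrium energy and the genus-one term}\label{app:eq}
We prove Proposition~\ref{prop:eq}. The mass equation in \eqref{eq:mass} and the
leading asymptotics of $\chi$ are already in \cite[Appendix A]{Wang}.

\subsection{Exponential test functions}
Let $\omega(f)=\frac1{2\pi i}\oint_\Sigma f(J(s))\frac{ds}s
=f_{\rm in}(0)+f_{\rm out}(\infty)$. This is a measure of mass one on $I$. Put
$\check f(x)=f(-x)$. Let $z\to+\infty$ in $\Phi_A+\Phi_B=c_f+K*u$, and then
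reflect. This gives
\[
 c_f+Q^2(1,\cC f')=\omega(f),\qquad c_f-Q^2(1,\cC f')=\omega(\check f).
\]
Since $K$ is odd, $(f-c_f,\cC g')+(g-c_g,\cC f')=0$. With
$\sff(\kappa)=\omega(e^{\kappa x})$, these identities give
\begin{equation}\label{eq:CD}
 (e^{\kappa x},\cC e^{\kappa'x})
 =\frac{\sff(\kappa)\sff(\kappa')-\sff(-\kappa)\sff(-\kappa')}{2Q^2(\kappa+\kappa')},
 \qquad\sff(\kappa)=e^{\kappa\chi}\,{}_2F_1(-p\kappa,-q\kappa;1;t^2).
\end{equation}
The second formula is the binomial expansion on $|s|=1$. Write
$\sff_\pm=\sff(\pm1)$ and $\sff'_\pm=\sff'(\pm1)$. In particular,
\begin{equation}\label{eq:mass}
 (1,\cC1)=\frac\chi{Q^2},\qquad n(\chi)=\frac{\sff_+-\sff_-}{2Q^2},\qquad
 \rho(V)=\frac{r^2}{4Q^2}\Bigl(\frac{\sff_+^2-\sff_-^2}2+\sff_+'\sff_-+\sff_-'\sff_+\Bigr).
\end{equation}

\subsection{Endpoint data and the genus-one term}
Put $\varkappa=(1+4(t^{-2}-1)/Q^2)^{1/2}$ and $k=Q^2(1+\varkappa)/2$. Then
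$t^2(k-A)(k-B)=Q^2$, $ts_+=B/(k-B)$, and
\begin{equation}\label{eq:Jloc}
 J(s_+e^y)=L+p\log\Bigl(1+\frac Bk(e^y-1)\Bigr)+q\log\Bigl(1+\frac Ak(e^{-y}-1)\Bigr).
\end{equation}
Evaluating $J$ at $s_+$, and differentiating with $s$ held fixed, gives
\begin{equation}\label{eq:dL}
 L-\chi=p\log\frac k{k-B}+q\log\frac k{k-A},\qquad\frac{dL}{d\chi}=\varkappa .
\end{equation}
We have $k\to\infty$ as $\chi\to0$, and $k\to Q^2$ as $\chi\to\infty$. Let $J_j$ be
the $j$th derivative of \eqref{eq:Jloc} at $y=0$, and put $\epsilon=2/(1+\varkappa)$. Then
\begin{gather*}
 2kJ_2=2-\epsilon,\qquad(2kJ_3)^2=(1-4Q^{-2})\,\epsilon^2(3-2\epsilon)^2,\\
 2kJ_4=2-7\epsilon+12(1-2Q^{-2})\epsilon^2-6(1-3Q^{-2})\epsilon^3 .
\end{gather*}

For $f=K_z^A$, the function $f\circ J$ is meromorphic inside $\Sigma$ with one pole,
so $f_{\rm out}(s)=-s_A'(z)/(s-s_A(z))$. Similarly, for $f=B\coth B(z-\cdot)$ we have
$f_{\rm in}(s)=-s_B'(z)/(s-s_B(z))$. Since $T(z)$ is the value of $Y_{K_z}'-K_z'$ at
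$z$, formula \eqref{eq:Yf} gives
\[
 T=\frac{\{s_A,z\}+\{s_B,z\}}6-\frac{2s_A's_B'}{(s_A-s_B)^2}+\frac{A^2+B^2}3,
\]
where braces denote the Schwarzian derivative. This is symmetric in $s_A$ and
$s_B$, so $T$ continues across $(-L,L)$. It is even and decays exponentially. With
$x=z-L$,
\[
 T=\frac1{4x^2}+\frac\beta x+O(1),\qquad
 \beta=\frac16\{s,\sqrt x\}\Big|_{x=0}
 =\frac1{12J_2}\Bigl(\frac{J_3^2}{J_2^2}-\frac{J_4}{J_2}-2\Bigr).
\]
Substituting the values of $J_j$ gives
\begin{equation}\label{eq:beta}
 24\varkappa\beta=12-\frac4{\varkappa^2}-Q^2\Bigl(3\varkappa^2+6-\frac1{\varkappa^2}\Bigr)
 =-\frac d{d\chi}\bigl[2\log\varkappa+4\log t^2+8(Q^2-1)\chi\bigr].
\end{equation}
The residues at $\pm L$ now give (ii).

Write $Y=y_0\sqrt x+O(x^{3/2})$, where $y_0>0$. For $f(z)=z$ we can take
$f_{\rm in}=p\log(1+ts)$. By \eqref{eq:Yf}, the corresponding coefficient of $Y_f$
is $k^{-1}\sqrt{2/J_2}=2/(Q\sqrt\varkappa)$. Fix $L$ and put
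$c=y_0Q\sqrt\varkappa/2$. Then $\cC(V''-c)$ vanishes to order at least $\frac32$ at
$\pm L$. Its $L$-derivative at fixed $c$ and $r$ is therefore continuous and solves
the homogeneous Dirichlet problem, so it is zero. Integrating over $\R$ gives
$rn'(\chi)=c/Q^2$, that is,
\begin{equation}\label{eq:y0}
 y_0=\frac{2QN}{\sqrt\varkappa}\,\frac{n'(\chi)}{n(\chi)} .
\end{equation}
In particular $n'>0$, and $L$ is a smooth function of $r$.

Let a dot denote $r\partial_r$ at fixed $N$. The density $\dot\rho$ has mass zero
and $V+W*\rho$ is constant on $I$, so $\dot\cE=\rho(V)$. The primitive of
$\dot\rho$ solves the Dirichlet problem with data $V'$. Hence
$\dot Y=Y_V'=(\xi_VY)'$. The coefficients of $x^{-1/2}$ and $x^{1/2}$ give
$\xi_V(L)=-\dot L$ and $\xi_V'(L)=\frac23\dot y_0/y_0$. By (ii),
\[
 -\frac1{8\pi i}\oint\xi_VT=-\frac{\dot y_0}{12y_0}+\frac12\beta\varkappa\dot\chi .
\]
By \eqref{eq:beta} and \eqref{eq:y0}, the right side is $\dot\Lambda$. This proves (iii).

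\subsection{The energy and its two limits}
Residues inside and outside $\Sigma$ give $\omega(K_z)=(\log(s_B/s_A))'-Q^2$. As
$z\to+\infty$, we have $s_B\sim t^{-1}e^{2B(z-\chi)}$ and $s_A\sim te^{-2A(z-\chi)}$.
Also $\omega(x)=\chi$. Integrating in $z$, we get
\[
 -(W*\omega)(z)=\log(s_B/s_A)-Q^2z+Q^2\chi+\log t^2 .
\]
On $I$ we have $|s_A|=|s_B|$. Integrate $V+W*\rho$ against $\omega$. Its constant
value on $I$ is found to be
\[
 \ell=\tfrac r2(\sff_++\sff_-)-N(Q^2\chi+\log t^2).
\]
Since $2\cE=\rho(V)+N\ell$, formula \eqref{eq:mass} gives
\begin{equation}\label{eq:energy}
 \cE=\frac{r^2}{8Q^2}\Bigl[\frac32(\sff_+^2-\sff_-^2)+\sff_+'\sff_-+\sff_-'\sff_+\Bigr]
 -\frac{N^2}2(Q^2\chi+\log t^2).
\end{equation}

Let $\chi\to\infty$. For $0<|\kappa|<2$, the connection formula for ${}_2F_1$ at $1$
gives $\sff(\kappa)=\gamma(\kappa)e^{\kappa\chi}+O(e^{(|\kappa|-4)\chi})$. It may be
differentiated in $\chi$, and in $\kappa$ at the cost of a factor $\chi$. Put
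$\mathsf n=2Q^2N/r$ and $\mathsf p=\gamma(1)\gamma(-1)=Q^2\sin\phi/\pi$. Note that
$X_N=\log(\mathsf n/\gamma(1))$. From $\sff_+-\sff_-=\mathsf n$ we obtain
\begin{gather*}
 \chi=X_N+\mathsf p\,\mathsf n^{-2}+O(\mathsf n^{-4}),\qquad
 \sff_+^2-\sff_-^2=\mathsf n^2+2\mathsf p+O(\mathsf n^{-2}),\\
 \sff_+'\sff_-+\sff_-'\sff_+=\mathsf p\,(2\chi+d_++d_-)+O(\chi\mathsf n^{-2}),\qquad
 n'/n=1+O(\mathsf n^{-2}).
\end{gather*}
Together with \eqref{eq:dL} and \eqref{eq:energy}, these prove (i).

Now let $r\to\infty$ at fixed $N$. Then
$\sff(\kappa)=1+(\kappa+\kappa^2/Q^2)\chi+O(\chi^2)$, so $\chi\sim Q^2N/r$,
$\Lambda\to0$, and $\ell=r+N-N\log(4Q^2N/r)+o(1)$. Also
$\rho(xV')=\frac12\iint(x-y)K(x-y)\rho(x)\rho(y)\,dx\,dy\to N^2$, which gives
$\rho(V)=rN+N^2/2+o(1)$. Thus
\[
 \cE=rN+\tfrac34N^2-\tfrac12N^2\log(4Q^2N/r)+o(1).
\]
Laplace's method and the Gaussian unitary integral give
\[
 D_N[0]\sim e^{-rN}(4Q^2)^{N(N-1)/2}\,r^{-N^2/2}\,(2\pi)^{N/2}\prod_{j<N}j!\,.
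\]
These two formulas prove (iv).\qed

\section{The physical TBA correction}\label{app:TBA}
\begin{proof}[Proof of Corollary~\ref{cor:TBA}]
The function $\mathsf L$ exists, is even, and satisfies
$0<\mathsf L\le Ce^{-R\cosh}$; see \cite[Section 5]{FKS} and
\cite[Proposition B.1]{Wang}. So $H$ is real and even, satisfies
Assumption~\ref{ass}, and has $H'\in L^1$. Dominated convergence gives
$(H',\cC H')\to(H',\cC_\infty H')$. By Theorem~\ref{thm:main} and
\eqref{eq:cross}, it remains to evaluate $\rho(H)=r(H,\cC e^x)$.

For $x\le L$, write $m(i)\,\cC e^x=e^x(1-e_L(L-x))$. By the maximum principle,
$0\le e_L\le1$, and $e_L(y)$ decreases to a limit $e_\infty(y)$ as $L\to\infty$. The
barrier $\cosh2x$ gives $e^xe_L(L-x)\le Ce^{-L}\cosh2x$. In particular
$e_L(y)\le Ce^{-y}$ for $0\le y\le L$. For $-1<\kappa<0$, formula \eqref{eq:CD}
gives in the limit
\[
 \int_0^\infty e^{-(\kappa+1)y}(1-e_\infty(y))\,dy
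 =\frac{\gamma(\kappa)\,e^{-(\kappa+1)\ell_0}}{\gamma(-1)\,(\kappa+1)} .
\]
Letting $\kappa\downarrow-1$, we find $\int_0^\infty e_\infty=\ell_0-d_-$.

From the definition of $H$,
\[
 \lim_{x\to+\infty}e^xH(x)=\frac2\pi\int\mathsf L(y)e^y\,dy,\qquad
 \int_{-\infty}^Le^xH\,dx=\frac2\pi\int\mathsf L(y)e^y(L-y)\,dy+o(1).
\]
Since $r/m(i)=R/(2\pi)$, dominated convergence yields
\[
 \rho(H)=\frac R{\pi^2}\int\mathsf L(y)e^y\,(L-\ell_0+d_--y)\,dy+o(1).
\]
Finally, $L-\ell_0=X_N+o(1)$ and $\mathsf L$ is even.
\end{proof}

\end{document}
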